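\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathbf{dist}}
\newcommand{\adist}{\widetilde{\mathbf{dist}}}

\title{Deterministic Partially Dynamic Approximate Shortest Paths:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The partially dynamic $(1+\epsilon)$-approximate Single-Source Shortest Path (SSSP) problem asks for estimates of all distances from a source while the graph only loses, or only gains, edges. For undirected, unweighted graphs, Probst Gutenberg and Wulff-Nilsen [SODA 2020] gave a \emph{deterministic} solution with constant query time and total update time $O(mn^{0.5+O(1/\sqrt{\log n})})$.

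We give a short and elementary proof of their theorem. The original proof runs a modified monotone Even--Shiloach tree on a changing emulator. We replace this tree by a single rule that increments integer labels. One invariant, that nearby vertices have almost equal labels, yields both the approximation guarantee and the running time. The only outside tools are the ordinary Even--Shiloach tree and dynamic connectivity. The proof also gives the sharper bound $m\sqrt n\,(\log n/\epsilon)^{O(\log\log n)}$.
\end{abstract}

\section{Introduction}

Keeping distances up to date in a changing graph is a basic task in the design of data structures. A graph is \emph{decremental} if its updates are edge deletions, \emph{incremental} if they are edge insertions, and \emph{partially dynamic} in either case. In the $(1+\epsilon)$-approximate SSSP problem, we are given such a graph $G=(V,E)$ and a source $s$. After each update, we must be able to estimate the distance from $s$ to any vertex within a factor $1+\epsilon$. Deterministic solutions are of special interest because they stay correct when the updates depend on earlier answers.

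All input graphs in this article are undirected and unweighted. We write $n$ for the number of vertices and $m$ for the number of edges that are ever present. Running times are totals over all updates, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

\subsection{Related work}

\paragraph{Partially dynamic SSSP.} The ES-tree of Even and Shiloach \cite{ES81} maintains exact distances in time $O(mn)$. Henzinger, Krinninger and Nanongkai \cite{HKN18} maintain approximate distances under deletions in time $m^{1+o(1)}$, using randomization against an oblivious adversary. Bernstein and Chechik obtained the deterministic bounds $\tilde O(n^2)$ \cite{BC16} and $\tilde O(n^{1.25}\sqrt m)$ \cite{BC17} for constant $\epsilon$. The $mn^{0.5+o(1)}$ bound of Probst Gutenberg and Wulff-Nilsen \cite{PW20} is our subject, and theirs is the closest earlier work.

\paragraph{Almost-linear time algorithms.} Faster deterministic algorithms are now known, but they need considerably more machinery. Bernstein, Probst Gutenberg and Saranurak \cite{BPS21} reach time $m^{1+o(1)}$ under deletions by combining the approach of \cite{PW20} with expander techniques and congestion balancing. Kyng, Meierhans and Probst Gutenberg \cite{KMP24} implement the same framework with dynamic vertex sparsifiers. In directed graphs, almost-linear time was achieved by Liu \cite{Liu25} for insertions, and by Cui, Li, Miao and Wang \cite{CLMW26} for either kind of update. These two papers run interior point methods on top of dynamic minimum-ratio cycle or cut data structures. We use none of these results.

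\paragraph{Emulators.} An emulator is a sparse weighted graph on $V$ whose distances approximate those of $G$. Constructions with stretch $1+\epsilon$ and small additive error go back to Elkin and Peleg \cite{EP04} and to Thorup and Zwick \cite{TZ06}, and are closely related to hopsets \cite{Coh00,HP19}. An emulator of a decremental graph generally has to gain edges. The usual tool for coping with this is the monotone ES-tree \cite{HKN16}.

\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{PW20}, in a somewhat stronger form.

\begin{theorem}\label{thm:main}
For every $0<\epsilon\le 1$, there is a deterministic data structure that processes an undirected, unweighted, partially dynamic graph with source $s$ in total time
\[
m\sqrt n\,(\log n/\epsilon)^{O(\log\log n)}.
\]
Given any vertex $v$, it returns in constant worst-case time an estimate with
\[
\dist(s,v)\le\adist(s,v)\le(1+\epsilon)\,\dist(s,v).
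\]
In particular, for $\epsilon>1/\mathrm{polylog}(n)$ the total time is $O(mn^{0.5+O(1/\sqrt{\log n})})$.
\end{theorem}

For such $\epsilon$, our overhead over $m\sqrt n$ is in fact $2^{O((\log\log n)^2)}$, while the analysis in \cite{PW20} incurs a factor $(1/\epsilon)^{O(\sqrt{\log n})}$. As in \cite{PW20}, the data structure reports distances and not paths. The body of the article treats deletions, and Appendix~\ref{sec:incremental} treats the easier case of insertions.

\subsection{Overview and Techniques}

\paragraph{The Existing Approach.} To estimate distances of about $R\sqrt n/\epsilon$, call a vertex heavy if roughly $m/\sqrt n$ or more edges lie within distance $O(R)$ of it. Crossing the heavy regions for free causes an error of only $O(R\sqrt n)$, and elsewhere one can afford to maintain a sparse emulator $H$.

The hard part of \cite{PW20} is to extract distances from $H$. The estimates of a monotone ES-tree depend on all past versions of $H$, so errors can pile up. Moreover, the vertices of high degree keep changing, which defeats the usual time analysis. The \emph{almost-MES-tree} of \cite{PW20} therefore has two extra rules that lower estimates, and a third that drags the estimates of a cluster along with its center. Its stretch is bounded by a nested induction over stages and distances, with different bounds for three kinds of vertices. Its running time requires a credit scheme and an extension of a lemma of \cite{BC17}. Our proof removes this data structure altogether.

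\paragraph{One Rule and One Invariant.} We count distance in whole steps of length $R$, so each vertex has an integer label $\ell(v)$. Outside the heavy regions, the rule is to increment $\ell(v)$ whenever no smaller label lies within $H$-distance $(1+\epsilon)R$ of $v$. This preserves the invariant
\[
\dist_G(u,v)\le R\quad\Longrightarrow\quad|\ell(u)-\ell(v)|\le 1 .
\]
Since the invariant does not mention $H$, no change to $H$ can break it. The approximation guarantee follows in a few lines.

\paragraph{Paying for the Rule.} To apply the rule, we maintain the smallest label in each small ball of $H$ by the Bellman--Ford recurrence. By the invariant, such a minimum stays within a constant of the label of \emph{any} nearby vertex $x$. It can decrease only when the surroundings of $x$ change, and this is rare because they contain few edges. So the work on an edge of $H$ can be charged to any nearby vertex, and nothing has to be dragged.

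\paragraph{Origins of the Ingredients.} Heavy regions and ES-trees of bounded volume are due to Bernstein and Chechik \cite{BC16,BC17}. Skipping the deletion of bridges, layered greedy covers, and centers with disjoint cores that pay for their edges come from \cite{PW20}. Section~\ref{sec:cover} is a condensed version of the covers of that paper. Our emulator is a deterministic variant of those in \cite{EP04,TZ06}, with the standard stretch argument (compare \cite{Coh00,HP19}). Locality of changes to an emulator was exploited, in other ways, in \cite{HKN16,BFN22}. The new part is Sections~\ref{sec:labels} and~\ref{sec:time}.

\section{Background}\label{sec:background}

A \emph{stage} is the processing of one update, and stage $0$ is the initialization. Distances without a subscript refer to the current graph $G$, and $B(v,\rho)=\{u:\dist(u,v)\le\rho\}$. Sets and maps are stored in balanced search trees. We use two classical deterministic tools.
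\begin{itemize}
\item An \emph{ES-tree} \cite{ES81} with root $c$ and depth $q$ maintains $B(c,q)$, with all distances from $c$, in a partially dynamic graph. It takes $\tilde O(1)$ time per update incident to the ball, and $\tilde O(\deg v)$ time whenever a vertex $v$ enters the ball, leaves it, or changes its distance by one. The total is $\tilde O(mq)$. Each vertex lists the trees containing it, so that an update reaches only the trees it concerns.
\item \emph{Dynamic connectivity} \cite{HLT01} supports edge updates and connectivity queries in amortized time $O(\log^2 n)$. When a deletion splits a component, two interleaved searches list the smaller side. In a decremental graph, these searches take total time $\tilde O(m)$.
\end{itemize}

We may assume that $G$ is \emph{always connected}. Restrict it to the initial component of $s$, and skip every deletion of a bridge. A retained edge remains a bridge, so it lies on no simple path between two vertices that are connected in the true graph. Hence all finite distances are unchanged. Using dynamic connectivity, we recognize the bridges and flag the vertices that are truly cut off from $s$; for those we answer $\infty$. In particular, we assume $m\ge n-1\ge1$.

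The \emph{volume} of a vertex set is the sum of the \emph{initial} degrees $\deg_0(v)$ of its vertices. A set is \emph{small} if its volume is at most
\[
\mu=2m/\sqrt n .
\]
A small set has at most $\mu$ vertices and at most $\mu$ incident edges. Balls only shrink, so a small ball stays small.

\section{Covering the sparse regions}\label{sec:cover}

We first show how to find out, approximately, which balls are small.

\begin{lemma}\label{lma:watch}
Given a vertex $c$ and an integer $\rho\ge1$, we can detect when $B(c,\rho)$ becomes small, and maintain it with its distances from $c$ from then on, in total time $\tilde O(\mu\rho)$.
\end{lemma}
\begin{proof}
If $\{c\}$ is not small, there is nothing to do. Otherwise keep an ES-tree whose depth $q\le\rho$ is the largest for which $B(c,q)$ is small. For each vertex adjacent to the ball, also count its neighbors in the ball; this gives the volume of $B(c,q+1)$. While that volume is at most $\mu$ and $q<\rho$, increment $q$ and rebuild the tree in time $\tilde O(\mu)$.

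For each value of $q$, at most $\mu$ deletions are incident to the ball. The remaining work is paid for by the potential $\sum_{v\in B(c,q)}\deg_0(v)\,(q+1-\dist(c,v))$. It starts at no more than $\mu$, grows by at most $\mu$ when $q$ is incremented, and drops by at least $\deg_0(v)$ when $v$ moves one step away or leaves the ball.
\end{proof}

\begin{lemma}\label{lma:cover}
Let $1\le r\le\rho=O(n)$ be integers, and let $Y$ be a growing set of vertices whose balls of radius $\rho$ are small. In total time $\tilde O(n\mu\rho/r)$, we can maintain a growing set of $O(n/r)$ \emph{centers} in $Y$, each with an ES-tree of depth $\rho$, such that every vertex of $Y$ is within distance $r$ of a center.
\end{lemma}
\begin{proof}
Using the ES-trees, each vertex counts the centers within distance $r$. While some vertex of $Y$ has count zero, make it a center. The centers stay more than $r$ apart, so their balls of radius $r/2$ are disjoint. If there are at least two centers, each such ball has at least $r/2$ vertices, since $G$ is connected. So there are $O(n/r)$ centers, each costing $\tilde O(\mu\rho)$.
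\end{proof}

\begin{lemma}\label{lma:light}
In total time $\tilde O(n\mu)$, we can maintain for all powers of two $\rho\le32\sqrt n$ a growing set $Y_\rho$ such that
\[
B(v,2\rho)\text{ is small}\quad\Longrightarrow\quad v\in Y_\rho\quad\Longrightarrow\quad B(v,\rho)\text{ is small}.
\]
\end{lemma}
\begin{proof}
For $Y_1$, apply Lemma~\ref{lma:watch} with radius $1$ at every vertex. Given $Y_\rho$, apply Lemma~\ref{lma:cover} to it with $r=\rho$, and apply Lemma~\ref{lma:watch} with radius $3\rho$ at each center $c$. As soon as $B(c,3\rho)$ is small, add all of $B(c,\rho)$ to $Y_{2\rho}$. This takes time $\tilde O(n\mu)$.

For an added vertex $v$, the ball $B(v,2\rho)\subseteq B(c,3\rho)$ is small. Conversely, if $B(v,4\rho)$ is small, then $v\in Y_\rho$, so $v$ is within distance $\rho$ of a center $c$. Then $B(c,3\rho)\subseteq B(v,4\rho)$ is small, and $v$ has been added.
\end{proof}

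\section{The Emulator}\label{sec:emulator}

Let $n_i=2^{2^i}$, and let $k=O(\log\log n)$ be the least index with $n_k>n$. Let $\kappa$ be the least power of two with $\kappa\ge25k/\epsilon$, and put $\beta=\kappa^k$. A \emph{scale} is a number $R=\beta r\le\sqrt n$, where $r\ge1$ is a power of two. We fix a scale until Section~\ref{sec:together} and write $R_i=\kappa^i r$, so that $R_0=r$ and $R_k=R$.

A vertex is \emph{light} if it lies in $Y_{32R}$, and \emph{heavy} otherwise. From now on, the \emph{centers} are those given by Lemma~\ref{lma:cover} for $Y=Y_{8R}$, $\rho=8R$ and our $r$. Lemma~\ref{lma:light} yields two properties.
\begin{itemize}
\item[(P1)] If $x$ is light, then every $v\in B(x,R)$ is within distance $r$ of a center.
\item[(P2)] If $x$ is heavy, then $B(x,64R)$ is not small.
\end{itemize}
For (P1), note that $B(v,16R)\subseteq B(x,32R)$ is small, so $v\in Y_{8R}$.

\subsection{Short Paths in Sparse Regions}

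\begin{definition}\label{def:emulator}
For each level $0\le i<k$, we keep a set $A_i$ of centers, and let vertices \emph{select} members of $A_i$, subject to the following conditions.
\begin{itemize}
\item[(A1)] Each $c\in A_i$ has a \emph{core}, a subset of $B(c,2R_i)$ with at least $n_i$ vertices. The cores of one level are disjoint.
\item[(A2)] Each center $c$ with $|B(c,2R_i)|\ge n_i$ is within distance $4R_i$ of $A_i$.
\item[(H1)] Each vertex selects one member of $A_i$ within distance $6R_i$, if there is one.
\item[(H2)] Each $c\in A_i$ also selects $n_i$ members of $A_i$ within distance $\frac32R_{i+1}$, or all of them if there are fewer.
\end{itemize}
The emulator $H$ has vertex set $V$ and an undirected edge for each selection, with loops omitted. The weight of an edge is the distance between its endpoints, rounded up to a multiple of $r$.
\end{definition}

\begin{lemma}\label{lma:maintain}
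We can maintain $H$ in total time $\tilde O(\beta n\mu)$. Each center joins and leaves each $A_i$ at most once.
\end{lemma}
\begin{proof}
A center $c$ joins $A_i$ when $|B(c,2R_i)|\ge n_i$ and no member is within distance $4R_i$. Its core is the current ball $B(c,2R_i)$. It leaves, necessarily for good, when this ball has fewer than $n_i$ vertices. Members stay more than $4R_i$ apart, so (A1) and (A2) hold.

Each vertex lists the members of $A_i$ within each of the distances $4R_i$, $6R_i$ and $\frac32R_{i+1}$. It selects from these lists, and changes its selections only when (H1) or (H2) forces it to. Lists, ball sizes and weights are updated from the ES-trees of the centers, and by a scan of $B(c,2R)$ when $c$ joins or leaves a level. Each of the $O(n/r)$ centers thus causes $\tilde O(\mu R)$ work.
\end{proof}

\begin{lemma}\label{lma:stretch}
If $x$ is light and $\dist(x,z)\le R$, then $\dist_H(x,z)\le(1+\epsilon)R$.
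\end{lemma}
\begin{proof}
Fix a shortest path from $x$ to $z$, and put $A_k=\emptyset$. We show by induction on $i\le k$ that every subpath $\pi$ of length $|\pi|\le R_i$ satisfies one of the following:
\begin{itemize}
\item[(a)] its endpoints are within distance $|\pi|+25iR_i/\kappa$ in $H$, or
\item[(b)] each of its vertices is within distance $6R_i$ of $A_i$ in $G$.
\end{itemize}
For $i=k$ only (a) is possible, and it proves the lemma. For $i=0$, (b) follows from (P1) and (A2), since every ball of radius $2r$ has at least $n_0=2$ vertices.

Now let $|\pi|\le R_{i+1}$, and cut $\pi$ into at most $\kappa$ pieces of length at most $R_i$. The pieces satisfying (a) contribute a total error of at most $25iR_i$, so we are done if all of them do. Otherwise, let $u$ be the start of the first piece violating (a), and $v$ the end of the last one. By (b) and (H1), $u$ and $v$ select members $p$ and $q$ of $A_i$, and
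\[
\dist(p,q)\le\dist(u,v)+12R_i\le\tfrac32R_{i+1}.
\]
If $p$ selects $q$ under (H2), then the walk $u,p,q,v$ in $H$ has weight at most $\dist(u,v)+24R_i+r$. The total error is then at most $25(i+1)R_i$, which is (a) for $i+1$.

If not, then $p$ selects $n_i$ members under (H2). Their disjoint cores lie in $B(p,2R_{i+1})$, so this ball has at least $n_i^2=n_{i+1}$ vertices. Hence $i+1<k$, and $p$ is within distance $4R_{i+1}$ of $A_{i+1}$ by (A2). All of $\pi$ lies within distance $2R_{i+1}$ of $p$, which gives (b) for $i+1$.
\end{proof}

\subsection{Crossing Dense Regions}

An edge of $G$ is \emph{heavy} if at least one of its endpoints is. The components of the graph formed by $V$ and the heavy edges are called \emph{blocks}. The set of heavy edges only shrinks, so blocks only split. Let $H^+$ be $H$ together with the heavy edges, which get weight $0$.

\begin{corollary}\label{cor:step}
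If $\dist(v,u)\le R$, then the block of $v$ contains a vertex $x$ with $\dist_H(x,u)\le(1+\epsilon)R$.
\end{corollary}
\begin{proof}
Let $x$ be the first light vertex on a shortest path from $v$ to $u$, and apply Lemma~\ref{lma:stretch}. If there is no such vertex, take $x=u$.
\end{proof}

\begin{lemma}\label{lma:contract}
Every vertex $v$ satisfies $\dist(s,v)\le\dist_{H^+}(s,v)+258R\sqrt n$.
\end{lemma}
\begin{proof}
Let $Z$ be a maximal set of heavy vertices that are pairwise more than $128R$ apart. Their balls of radius $64R$ are disjoint and, by (P2), not small. So $|Z|\le2m/\mu=\sqrt n$. By maximality, every heavy edge lies inside $B(z,129R)$ for some $z\in Z$.

Take a shortest path from $s$ to $v$ in $H^+$. Mark its edges of weight $0$, and expand its other edges into shortest paths of $G$. This gives a walk in $G$ with at most $\dist_{H^+}(s,v)$ unmarked edges. For each $z\in Z$ in turn, replace the part of the walk from the first to the last marked edge inside $B(z,129R)$, if any, by at most $258R$ unmarked edges. At the end, no marked edge remains.
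\end{proof}

\section{Maintaining Distances using Labels}\label{sec:labels}

Let $h=\lceil520\sqrt n/\epsilon\rceil+1$. Each vertex has a label $\ell(v)\in\{0,\dots,h\}$, initially $0$. A vertex $x$ is \emph{supported} if some $u$ with $\dist_H(x,u)\le(1+\epsilon)R$ has $\ell(u)<\ell(x)$. In every stage, including stage $0$, we first update $H$ and the blocks, and then apply the following rule for as long as possible.

\begin{quote}
\textbf{Rule.} If a block does not contain $s$, has no supported vertex, and has labels below $h$, then add $1$ to all its labels.
\end{quote}

Clearly $\ell(s)=0$ at all times. Since blocks only split, all vertices of a block have the same label.

\begin{lemma}\label{lma:invariant}
At all times, $\dist(u,v)\le R$ implies $|\ell(u)-\ell(v)|\le1$.
\end{lemma}
\begin{proof}
This holds initially, and deletions only remove constraints. Raising a block $K$ could violate it only if some $v\in K$ had a vertex $u$ within distance $R$ with $\ell(u)<\ell(v)$. But then $K$ would contain a supported vertex, by Corollary~\ref{cor:step}.
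\end{proof}

Our estimate is $e_R(v)=(1+\epsilon)R\,\ell(v)+258R\sqrt n$ if $\ell(v)<h$, and $e_R(v)=\infty$ otherwise.

\begin{lemma}\label{lma:estimate}
After each stage, $e_R(v)\ge\dist(s,v)$ for all $v$. If $\dist(s,v)\le(h-1)R$, then also $e_R(v)\le(1+\epsilon)\,\dist(s,v)+260R\sqrt n$.
\end{lemma}
\begin{proof}
Lemma~\ref{lma:invariant} gives $\ell(v)\le\lceil\dist(s,v)/R\rceil$, and the upper bound follows. For the lower bound, let $\ell(v)<h$. As the rule does not apply, the block of $v$ contains $s$ or a supported vertex. So in $H^+$, either $v$ is at distance $0$ from $s$, or it is within distance $(1+\epsilon)R$ of a vertex with a smaller label. By induction on the label, $\dist_{H^+}(s,v)\le(1+\epsilon)R\,\ell(v)$. Now apply Lemma~\ref{lma:contract}.
\end{proof}

\section{Implementing the rule efficiently}\label{sec:time}

\begin{lemma}\label{lma:time}
The labels can be maintained in total time $\tilde O(m+\beta n(\mu+h))$.
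\end{lemma}
\begin{proof}
We maintain the blocks by dynamic connectivity, and each block counts its supported vertices. To know which vertices are supported, we maintain
\[
y_t(v)=\min\{\ell(z):\dist_H(v,z)\le t\}
\]
for every $v$ and each of the $O(\beta)$ multiples $t$ of $r$ in $[0,(1+\epsilon)R]$. The value $y_t(v)$ is the minimum of a heap. This heap has the entry $\ell(v)$, and an entry $y_{t-w}(u)$ for each edge $uv$ of $H$ of weight $w\le t$. We repair the affected heaps after the changes to $H$ in a stage, and after each application of the rule. Weights are positive, so a repair in order of increasing $t$ changes each entry at most once. It remains to count the changes of entries. The entries $\ell(v)$ account for $O(\beta nh)$ of them.

\emph{Owners.} Every other entry belongs to an edge of $H$, and we charge its changes to an \emph{owner} of that edge. An edge selected under (H1) is owned by the selecting vertex. The at most $n_i$ edges that $c\in A_i$ selects under (H2) are owned by distinct vertices of its core, matched in order of identifiers. By (A1), a vertex $x$ owns at most $2k$ edges at a time, and hence $O(k\beta)$ entries. The endpoints of these edges lie in $B(x,2R)$. Since $H$ never underestimates distances, each entry owned by $x$ is the minimum label of a ball of $H$ that is contained in $B(x,4R)$. By Lemma~\ref{lma:invariant},
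\begin{equation}\label{eq:close}
\text{every entry owned by $x$ lies between $\ell(x)-4$ and $\ell(x)+4$.}
\end{equation}

\emph{Disturbances.} A stage \emph{disturbs} $x$ if it deletes an edge incident to $B(x,6R)$, or if a vertex of this ball joins or leaves some $A_i$. When $x$ first owns an edge, it is within distance $R$ of a center $c$, so $B(x,6R)\subseteq B(c,8R)$ is small. By Lemma~\ref{lma:maintain}, only $O(k\mu)$ later stages disturb $x$.

In a stage that does not disturb $x$, no distance and no membership changes within distance $2R$ of any vertex of $B(x,4R)$. These vertices therefore keep their cores and their selections, with the same weights. So $x$ keeps its entries, and each of them remains the minimum label of the same set.

Thus, between two consecutive disturbances, an entry owned by $x$ can only increase. By \eqref{eq:close}, it changes at most $8$ times more often than $\ell(x)$ does in that period. Each disturbance itself creates, removes or changes $O(k\beta)$ entries of $x$. Since $\ell(x)$ changes at most $h$ times overall, the total charge to $x$ is $O(k\beta(k\mu+h))$.
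\end{proof}

\section{Putting the scales together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main} for deletions]
We run an ES-tree from $s$ to depth $D=\lceil260\beta\sqrt n/\epsilon\rceil$, and the above algorithm for each of the $O(\log n)$ scales. An array holds the least of the resulting estimates for each vertex, and is refreshed whenever one of them changes. A query checks the flag from Section~\ref{sec:background} and reads the array, in constant worst-case time.

Let $d=\dist(s,v)$. No estimate for $v$ is below $d$, and the ES-tree is exact if $d\le D$. If $d>D$, let $R$ be the largest number of the form $\beta2^j$, $j\ge0$, with $260R\sqrt n\le\epsilon d$. This is a scale because $d\le n$. By maximality, $d<520R\sqrt n/\epsilon\le(h-1)R$. Lemma~\ref{lma:estimate} now gives $e_R(v)\le(1+2\epsilon)d$, so it suffices to run the algorithm with $\epsilon/2$ in place of $\epsilon$.

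We have $n\mu=2m\sqrt n$ and $nh=O(m\sqrt n/\epsilon)$. By Lemmas~\ref{lma:light}, \ref{lma:maintain} and~\ref{lma:time}, the total time is
\[
\tilde O\bigl(mD+\beta n(\mu+h)\bigr)=\tilde O(\beta m\sqrt n/\epsilon).
\]
Finally, $\beta\le(50k/\epsilon)^k$ with $k=O(\log\log n)$. For $\epsilon>1/\mathrm{polylog}(n)$, the overhead over $m\sqrt n$ is therefore $2^{O((\log\log n)^2)}\le n^{O(1/\sqrt{\log n})}$.
\end{proof}

\section{Conclusion}

The bound of \cite{PW20} can be proved without a shortest-path tree on the emulator. It is enough to keep labels whose invariant refers to $G$ alone, and to use the emulator only to find smaller labels nearby. Up to logarithms and a factor $1/\epsilon$, the remaining overhead is the parameter $\beta$ of the emulator. We leave open whether an equally elementary argument can remove it, or can go polynomially below $m\sqrt n$ in sparse graphs.

\appendix

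\section{Proof of Theorem \ref{thm:main} for insertions}\label{sec:incremental}

Under insertions, no edge ever has to leave $H^+$, so we can maintain its distances directly.

We hold back each edge until it belongs to the component of $s$, and release such edges in search order. Thus $G$ is connected and gains vertices one at a time. By restarting whenever the number of edges doubles, we may assume that an upper bound $m$ is known. We replace $n$ by $\min\{n,m+1\}$, which bounds the number of vertices that arrive. Volumes now refer to current degrees, and all parameters are as before. Fix a scale $R$.

\paragraph{Centers.} An arriving vertex becomes a center if no center is within distance $r$. We test this with one ES-tree of depth $r$ rooted at the set of centers. The balls $B(c,r/2)$, each taken when $c$ arrives, are disjoint, because an earlier ball is contained in its current version. All but the first have at least $r/2$ vertices, so there are $O(n/r)$ centers. Every vertex stays within distance $r$ of a center, which gives (P1).

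Each center runs an ES-tree of depth $2R$. As soon as the vertices it has reached have volume above $\mu$, the center \emph{retires} and abandons its tree. It therefore costs $\tilde O(\mu R)$. A vertex is \emph{heavy} if it is within distance $2R$ of a retired center, and \emph{light} otherwise; this gives (P2). One more ES-tree, rooted at the set of retired centers, finds the heavy vertices. The total time so far is $\tilde O(\beta n\mu+mR)$.

\paragraph{The emulator.} When an unretired center $c$ first has $|B(c,2R_i)|\ge n_i$, it scans $B(c,4R_i)$. If it finds no member of $A_i$, retired or not, it joins $A_i$ for good. Its core is $B(c,2R_i)$ at that moment. This set avoids the current balls of radius $2R_i$ around the earlier members, and these contain their cores. Hence (A1) always holds, and (A2) holds for every unretired center.

Selections are made as in Lemma~\ref{lma:maintain}, from the members that the ES-trees have reported to be in range. They are never withdrawn, because distances only fall. By (A1), at most $2kn$ edges are ever added to $H$. The weight of an edge is updated by the tree of the selected member until that member retires, and it never underestimates the distance.

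Thus (A2), (H1), (H2) and the prescribed weights can fail only on account of a retired center. The proof of Lemma~\ref{lma:stretch} needs them only for centers within distance $R$ of the fixed path. These centers are within distance $2R$ of the light vertex $x$, so they are not retired. Hence Lemma~\ref{lma:stretch}, Corollary~\ref{cor:step} and Lemma~\ref{lma:contract} remain valid.

\paragraph{Distances.} The graph $H^+$ has $O(m+kn)$ edges and undergoes only insertions and weight decreases, with $O(\beta)$ decreases per edge. We maintain its distances from $s$ up to $2Rh$ by relaxing an edge whenever it appears, its weight drops, or the value of an endpoint drops. Values are multiples of $r$, so each drops $O(\beta h)$ times. This takes time $\tilde O(\beta mh)=\tilde O(\beta m\sqrt n/\epsilon)$.

Let $e_R(v)=\dist_{H^+}(s,v)+258R\sqrt n$ if this distance is at most $2Rh$, and $e_R(v)=\infty$ otherwise. Corollary~\ref{cor:step} gives $\dist_{H^+}(s,v)\le(1+\epsilon)R\lceil\dist(s,v)/R\rceil$. Together with Lemma~\ref{lma:contract}, this shows that $e_R$ satisfies both bounds of Lemma~\ref{lma:estimate}. Combining the scales as in Section~\ref{sec:together} completes the proof. \qed

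\end{document}
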